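\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}

\begin{document}

\begin{center}
{\large Descent Algebras, Hyperplane Arrangements,\\ and the Classification of Riffle Shuffles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fulman defined riffle shuffling on a finite Coxeter group in two ways. One definition convolves, the other is nonnegative at good primes, and he showed that they agree in types $A$, $B$, $H_3$ and $I_2(m)$. We classify all families in Solomon's descent algebra which have the eigenvalues of these shuffles, convolve, and are nonnegative at $-1$ and at the good primes. There is exactly one in each of Fulman's types and in type $D_n$ for $n\ge5$. In type $D_4$ they form a triangle. In types $F_4$, $H_4$, $E_6$, $E_7$ and $E_8$ there is none. We also decide, for every group and every value of the parameter, whether Fulman's two definitions agree.
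\end{abstract}

\section{Introduction and Background}

Let $W$ be a finite Coxeter group and $x\neq0$ a real number. Fulman \cite{F} introduced two signed measures on $W$ which generalize the riffle shuffles of \cite{BaD} and \cite{BB}. The measure $M_{W,x}$ is built from the descent algebra idempotents of \cite{BBHT} and satisfies $M_{W,x}M_{W,y}=M_{W,xy}$. The measure $H_{W,x}$ is built from the hyperplane walks of \cite{BHR}, and for Weyl groups it is nonnegative when $x$ is a good prime. The two have the same eigenvalues. Theorem 3 of \cite{F} says that they are equal in types $A$, $B$, $H_3$ and $I_2(m)$, now called the coincidental types. In these types a single family therefore has the right eigenvalues, convolves, and is nonnegative at good primes.

We find all families with these properties, for all irreducible $W$. As with both of Fulman's measures, we also require nonnegativity at $x=-1$; this says that the $(-1)$-shuffle reverses the deck. Theorem \ref{main} shows that Fulman's family is the only one in the coincidental types. It shows that type $D_n$ also has a unique family when $n\geq 5$, and that $D_4$ has a two-parameter set of them. For the five remaining groups no such family exists. Along the way we prove the converse of Fulman's theorem one parameter at a time (Theorem \ref{agree}). If $W$ has a non-coincidental component, then $H_{W,x}=M_{W,x}$ only for $x=\pm1$, and the measures $H_{W,x}$ commute only in trivial cases.

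The closest earlier work is as follows. Fulman \cite{F1} used the parameter $-1$ to show that $H_{W,x}$ does not convolve for $H_4$, and noted that the argument applies in many other cases. Aguiar and Mahajan \cite[Theorem 12.71]{AM} gave a uniform treatment of the coincidental types. Brauner \cite{Bra} proved that these are exactly the types in which the number of descents defines a subalgebra. The type $D$ family is due to Mahajan \cite{M}, who also asked, with different axioms, about classification and about the exceptional groups. What is new in Theorem \ref{main} is the uniqueness, the description for $D_4$, and the nonexistence. Cellini's measures \cite{Ce} are nonnegative and convolve for every Weyl group, but in general they lie outside Solomon's algebra.

We use the language of characteristic elements from \cite{AM} and \cite{ABM}. The method is to regard the leading coefficients of the face weights as solid angles. Convolution imposes relations among these angles, and positivity forces many face weights to vanish. Section \ref{face} states the classification and proves these two facts. Section \ref{three} studies flats of dimension three, which settles the comparison of $H$ with $M$ and four of the exceptional groups. Section \ref{classical} treats the coincidental types and type $D$, and Section \ref{six} treats $E_6$.

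\section{Riffle Shuffles in the Face Algebra} \label{face}

Let $W$ have rank $n$, base $\Pi$ and longest element $w_0$, and let it act on $V=\mathbb R^n$. A flat is an intersection of reflecting hyperplanes. The chambers of a flat $X$ are the faces which span $X$. We write $c(X)$ for their number and $\chi(X,t)$ for the characteristic polynomial of the arrangement induced on $X$. The roots of $\chi(X,t)$ are the exponents of $X$. All exponents quoted below are from Orlik and Solomon \cite{OS}. A flat of dimension two has exponents $1$ and $c(X)/2-1$.

The face corresponding to a coset $wW_K$ has {\it cotype} $K$ and {\it type} $\Pi-K$. The cotypes of the chambers of a flat form one conjugacy class of subsets of $\Pi$. They occur equally often, since there are $|W|/|W_K|$ faces of cotype $K$. We write $F\le G$ if $F$ lies in the closure of $G$.

The product $FG$ of two faces has the sign of $F$ on each hyperplane not containing $F$, and the sign of $G$ on the others. The faces are a basis of the resulting face algebra. Let $X_K$ be the set of $w$ with no descent in $K$, and let $x_K$ be its sum. The $x_K$ are a basis of Solomon's descent algebra. By Bidigare's theorem \cite{B}, sending $x_K$ to the sum of the faces of cotype $K$ is an anti-isomorphism onto the $W$-invariant part of the face algebra. We identify the two spaces and compute products in the face algebra. Then $(-1)^nw_0$ becomes $\tau=\sum_F(-1)^{\dim F}F$.

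For $a=\sum a(F)F$ and a flat $X$, put $\phi_X(a)=\sum_{F\subseteq X}a(F)$. The maps $\phi_X$ are multiplicative, and their values are the eigenvalues of the walk driven by $a$ \cite{BHR}. The element $a$ is {\it characteristic of parameter $t$} if $\phi_X(a)=t^{\dim X}$ for all $X$. By M\"obius inversion this is equivalent to
\begin{equation} \label{sum}
\sum_{F \text{ a chamber of } X}a(F)=\chi(X,t)\qquad\text{for all }X.
\end{equation}

Fulman's measures are $H_{W,t}=t^{-n}h_t$ and $M_{W,t}=t^{-n}m_t$. Here $h_t$ gives each chamber of each flat $X$ the weight $\chi(X,t)/c(X)$. Thus $h_t$ is characteristic, $h_1=1$ and $h_{-1}=\tau$. To define $m_t$, let $\lambda(K)$ be the conjugacy class of $K$, and let $(\beta_K^J)$ be the inverse of the triangular matrix
\[ \mu_K^J=|\{w\in X_J:w(K)\subseteq\Pi\}|/|\lambda(K)|\qquad(K\subseteq J). \]
The elements $e_\lambda=|\lambda|^{-1}\sum_{J\in\lambda}\sum_{K\subseteq J}\beta_K^Jx_K$ are orthogonal idempotents with sum $1$ \cite{BBHT}. One sets $m_t=\sum_\lambda t^{n-\|\lambda\|}e_\lambda$, where $\|\lambda\|=|J|$ for $J\in\lambda$.

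For irreducible $W$, call a prime {\it bad} if it is smaller than the largest exponent of $W$ and is not an exponent, and {\it good} otherwise. For Weyl groups this is the usual notion.

\medskip

{\bf Definition 1:} A {\it riffle shuffle} on an irreducible finite Coxeter group is a family $(S_x)_{x\ne0}$ in the real descent algebra with the following properties.
\begin{enumerate}
\item (Eigenvalues) $x^nS_x$ is characteristic of parameter $x$.
\item (Convolution) $S_xS_y=S_{xy}$.
\item (Positivity) If $x$ is $-1$ or a good prime, then $S_x(w)\ge0$ for all $w\in W$.
\end{enumerate}

Positivity is required only in the group algebra, so negative face weights are allowed. By (\ref{sum}), $S_{-1}$ has total mass $1$ and gives mass $1$ to $w_0$. Hence positivity at $-1$ just says that $S_{-1}=w_0$.

Number the simple roots of $D_n$ as $x_1-x_2,\dots,x_{n-1}-x_n,x_{n-1}+x_n$. For $t=2s+1$ put
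\begin{equation} \label{Dn}
d_t=\sum_F\binom{s}{\dim F}F+\sum_{F:\ n-1,\,n\,\in\,{\rm type}(F)}\binom{s+1}{\dim F}F .
\end{equation}

\begin{theorem} \label{main}
Let $W$ be an irreducible finite Coxeter group.
\begin{enumerate}
\item In types $A_n$, $B_n$, $H_3$ and $I_2(m)$, the only riffle shuffle is $H_{W,x}=M_{W,x}$.
\item In type $D_n$ with $n\ge5$, the only riffle shuffle is $x^{-n}d_x$.
\item In type $D_4$, the riffle shuffles are exactly the convex combinations, with coefficients independent of $x$, of the three images of $x^{-4}d_x$ under triality.
\item In types $F_4$, $H_4$, $E_6$, $E_7$ and $E_8$, there is no riffle shuffle.
\end{enumerate}
\end{theorem}

The theorem is the combination of Propositions \ref{four}--\ref{E6} below. We first study the algebraic conditions alone.

\medskip

{\bf Definition 2:} A {\it multiplicative family} consists of $W$-invariant elements $a_t$, $t\ne0$, such that $a_t$ is characteristic of parameter $t$, $a_sa_t=a_{st}$ and $a_{-1}=\tau$.

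\medskip

Every riffle shuffle gives a multiplicative family $a_t=t^nS_t$. Let $I_k$ be the ideal spanned by the faces of dimension at least $k$. The next lemma is a case of the diagonalization theory of \cite{Bro}, \cite{S} and \cite{AM}.

\begin{lemma} \label{diag}
Let $a$ be characteristic of parameter $s\neq0,\pm1$. There are orthogonal idempotents $P_0,\dots,P_n$ with sum $1$, which are polynomials in $a$, such that $P_k\in I_k$ and $I_{k+1}P_k=0$. The element $\sum_kt^kP_k$ is the unique characteristic element of parameter $t$ commuting with $a$.
\end{lemma}

\begin{proof}
If $a'$ is characteristic of parameter $t$, then $I_k(a'-t^k)\subseteq I_{k+1}$. Indeed, $FC=F$ when $C$ lies in the span of $F$, and otherwise $\dim FC>\dim F$. Hence $\prod_{k=0}^n(a-s^k)=0$. The elements $P_k=\prod_{j\ne k}(a-s^j)/(s^k-s^j)$ therefore have the properties in the first assertion. Also $\phi_X(P_k)$ is $1$ if $k=\dim X$ and $0$ otherwise, so $\sum t^kP_k$ is characteristic. If $a'$ commutes with $a$, then $P_k(a'-t^k)=P_k(a'-t^k)P_k\in I_{k+1}P_k=0$.
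\end{proof}

Let $a_t=\sum_Fv_F(t)F$ be a multiplicative family. By Lemma \ref{diag} with $a=a_2$, each $v_F$ is a polynomial of degree at most $\dim F$. Let $u(F)$ be its coefficient of $t^{\dim F}$. By (\ref{sum}), $u$ is a signed measure of total mass one on the chambers of each flat. Since $a_t$ commutes with $w_0$, it is invariant under the diagram automorphism $-w_0$. This says that $v_{-F}=v_F$. For $\dim F>0$ we have $v_F(1)=0$ and $v_F(-1)=(-1)^{\dim F}$. Thus in dimensions one and two respectively,
\begin{equation} \label{low}
v_F(t)=\frac{t-1}2,\qquad v_F(t)=u(F)(t^2-1)-\frac{t-1}2 .
\end{equation}

\begin{lemma} \label{uniform}
The $m_t$ form a multiplicative family, and $u(F)=1/c(X)$ for each chamber $F$ of each flat $X$.
\end{lemma}

\begin{proof}
For $J\in\lambda$, the coefficient of $x_J$ in $e_\lambda$ is $1/|\{w:w(J)\subseteq\Pi\}|$. This is positive and depends only on $\lambda$. All other terms of $e_\lambda$ involve smaller subsets. So if $X$ is the fixed space of $W_J$, then $\phi_X(e_\lambda)>0$. Because the $e_\lambda$ are orthogonal idempotents, $\phi_X$ equals $1$ on $e_\lambda$ and $0$ on the others. Hence $m_t$ is characteristic, and its leading coefficients are constant on the chambers of $X$. The definition of $m_t$ is invariant under diagram automorphisms, so $\tau$ commutes with $m_2$. Lemma \ref{diag} gives $m_{-1}=\tau$.
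\end{proof}

Return to an arbitrary multiplicative family, and let $G$ be a chamber of a flat $X$ of dimension $d$. Put
\[ q_G(t)=\sum_{F\le G}2^{\dim F-d}v_F(t). \]
Let $b(G)$ be the coefficient of $t^{d-2}$ in $q_G$, and let $\pi(G)$ be the sum of $u(F)$ over the facets $F$ of $G$. If $F\le G$ has dimension $d-2$, the two walls of $G$ through $F$ bound a wedge in $X$ containing $G$. Let $\zeta(F,G)$ be the total $u$-mass of the chambers of $X$ in this wedge.

The expansion in the next proof is a form of the noncommutative M\"obius inversion of \cite{AM}. The case where $u$ is the true solid angle gives the intrinsic elements of \cite{ABM}.

\begin{lemma} \label{angle}
\begin{enumerate}
\item $v_G(-t)=(-1)^d\sum_{F\le G}v_F(t)$.
\item $q_G(-t)=(-1)^dq_G(t)$ and $q_G(1)=2^{-d}$.
\item The coefficient of $t^{d-1}$ in $v_G$ is $-\pi(G)/2$.
\item $b(G)=\sum_F u(F)\left(\frac14-\zeta(F,G)\right)$, summed over the $F\le G$ of dimension $d-2$.
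\end{enumerate}
\end{lemma}

\begin{proof}
For $F\le G$, the faces $C$ with $FC=G$ partition an open convex cone in $X$. Taking Euler characteristics gives $F\tau=\sum_{G\ge F}(-1)^{\dim G}G$. Part 1 now follows from $a_{-t}=a_t\tau$. The faces of $G$ form a Boolean lattice, so part 2 follows from part 1 and the binomial theorem.

The coefficient of $G$ in $Fa_t$ is $\sum_{FC=G}v_C(t)$. By Lemma \ref{diag} it equals $t^{\dim F}g_F(t)$ for a polynomial $g_F$ of degree at most $k=d-\dim F$. We have $g_G=1$. For $k>0$ we have $g_F(1)=0$ and $g_F(-1)=(-1)^k$. When $k=2$, the coefficient of $t^2$ in $g_F$ is $\zeta(F,G)$. So for $k=0,1,2$ the value $g_F(0)$ is $1$, $-\frac12$, $\frac12-\zeta(F,G)$. Compare coefficients of $G$ in $a_x=a_{x/t}a_t$ and let $t\to0$. This gives
\[ v_G(x)=\sum_{F\le G}u(F)g_F(0)x^{\dim F}, \]
which proves part 3. A face $F$ of dimension $d-2$ lies in two facets of $G$. It therefore contributes $u(F)\left[(\frac12-\zeta(F,G))-2\cdot\frac14+\frac14\right]$ to $b(G)$, which proves part 4.
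\end{proof}

Positivity enters through the following lemma.

\begin{lemma} \label{vanish}
Let $a$ be $W$-invariant and characteristic of parameter $x$, with nonnegative coefficients in the group algebra. Let $X$ be a flat such that $\chi(Y,x)=0$ for all flats $Y\supsetneq X$. Then $a(F)\ge0$ for each chamber $F$ of $X$. If also $\chi(X,x)=0$, then $a(F)=0$.
\end{lemma}

\begin{proof}
Induct on the codimension of $X$. Let $F$ have cotype $K$, and choose $w$ with descent set $\Pi-K$. The coefficient of $w$ is the sum of the face weights for the cotypes $J\subseteq K$. By induction only $J=K$ contributes, so $a(F)\ge0$. The last claim follows from (\ref{sum}).
\end{proof}

\section{Flats of Dimension Three} \label{three}

Number the diagrams of $F_4$ and $H_4$ linearly, with the bond $5$ of $H_4$ joining $1$ and $2$. Number $E_n$ as a path $1,\dots,n-1$, with $n$ joined to $3$. Each pair of rows below lists two conjugate subsets $K$. They are the cotypes of two chambers $G,G'$ of one flat $X$ of dimension three. The table gives the cotypes of their facets, and the chamber numbers $c$ of the planes which those facets span.

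\[
\begin{array}{c|c|l|l|c}
W&K&\text{facets}&c&p,\ p'\\ \hline
D_n&2,\dots,n-2&A_{n-2},\ A_{n-2},\ A_{n-2}&6,6,6&\\
&1,\dots,n-3&A_{n-2},\ A_{n-3}A_1,\ A_{n-3}A_1&6,8,8&\\ \hline
E_6&1,2,3&A_4,\ A_4,\ A_3A_1&8,8,8&\\
&2,3,4&A_4,\ A_4,\ D_4&8,8,6&\\ \hline
F_4&1&A_2,\ A_1^2,\ A_1^2&12,12,12&5,\ 7\\
&2&A_2,\ A_1^2,\ B_2&12,12,8&\\ \hline
H_4&4&A_1^2,\ A_1^2,\ A_2&24,24,24&11,\ 19\\
&1&A_1^2,\ A_1^2,\ I_2(5)&24,24,20&\\ \hline
E_7&1,4,6,7&A_2A_1^3,\ A_3A_1^2,\ A_3A_1^2&12,12,12&5,\ 7\\
&2,4,6,7&A_2A_1^3,\ A_3A_1^2,\ D_4A_1&12,12,8&\\ \hline
E_8&1,3,5,7,8&A_4A_1^2,\ A_4A_1^2,\ A_3A_2A_1&16,16,16&7,\ 11\\
&2,4,6,7,8&A_4A_1^2,\ A_2^2A_1^2,\ D_4A_2&16,16,12&
\end{array}
\]
In every case the sum of $1/c$ over the facets is different for $G$ and $G'$.

\begin{theorem} \label{agree}
Let $W$ be a finite Coxeter group, and let $x,y\neq 0$. If every component of $W$ is coincidental, then $H_{W,x}=M_{W,x}$. Otherwise:
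\begin{enumerate}
\item $H_{W,x}=M_{W,x}$ if and only if $x=\pm1$.
\item $H_{W,x}$ and $H_{W,y}$ commute if and only if $x=y$, $x=\pm1$ or $y=\pm1$.
\item $H_{W,x}H_{W,y}\ne H_{W,xy}$ for all positive $x,y\ne1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both definitions factor over direct products, so the first assertion is Fulman's theorem. Also $h_{\pm1}=m_{\pm1}$. These two elements commute with every $h_t$, since $h_t$ is invariant under diagram automorphisms.

Suppose that some component is not coincidental, and take its flat $X$ from the table. Deleting the faces not contained in $X$ is an algebra homomorphism, and we work in its image. The weights of $h_t$ and $m_t$ on a face $F$ agree at $t=\pm1$. By Lemma \ref{uniform} they also have the same coefficient of $t^{\dim F}$. Hence
\[ h_t=m_t+(t^2-1)\delta, \]
where $\delta$ is a combination of chambers of $X$ independent of $t$. By Lemma \ref{angle}(3) and the table, the weight polynomials of $m_t$ on $G$ and $G'$ are different. Those of $h_t$ are equal. So $\delta\neq0$, which proves part 1.

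The coefficients of $\delta$ sum to zero and are invariant under $F\mapsto-F$. So they sum to zero on either side of each hyperplane of $X$. It follows that $F\delta=0$ when $\dim F\ge2$. Writing $m_t=\sum t^kP_k$, we get $\delta=P_0\delta+P_1\delta$. Now $\delta a=\phi_X(a)\delta$ for every $a$, and $\tau$ commutes with $\delta$. Hence $P_0\delta-P_1\delta=\tau\delta=-\delta$, and so $P_0\delta=0$. Thus $m_s\delta=s\delta$, $\delta m_t=t^3\delta$ and $\delta^2=0$. Expanding gives
\begin{align*}
h_sh_t-h_{st}&=(s-1)(t-1)(st^2+t^2+t+1)\,\delta,\\
h_sh_t-h_th_s&=(s^2-1)(t^2-1)(t-s)\,\delta .
\end{align*}
Parts 2 and 3 follow.
\end{proof}

\begin{prop} \label{four}
Let $W$ be $F_4$, $H_4$, $E_7$ or $E_8$, and let $p,p'$ be the good primes in the table. There is no multiplicative family for which $a_p$ and $a_{p'}$ are both nonnegative in the group algebra.
\end{prop}

\begin{proof}
Suppose there is one. By \cite{OS}, $p$ is an exponent of every flat of dimension at least three, and $p'$ is an exponent of every flat containing $X$. By Lemma \ref{vanish}, $v_G$ and $v_{G'}$ vanish at $1,p,p'$. They have degree at most three and agree at $-1$, so they are equal. Hence $\pi(G)=\pi(G')$.

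On the other hand, each of the six facets $F$ has $u(F)=1/c$. Five of them have $c=2(p+1)$. For these, $v_F(p)=0$ by Lemma \ref{vanish}, and (\ref{low}) gives the claim. The cotype of the sixth is conjugate to no other subset of $\Pi$, so $u$ is constant on the chambers of its plane. The table now gives $\pi(G)\neq\pi(G')$, a contradiction.
\end{proof}

\section{The Coincidental Types and Type $D$} \label{classical}

\begin{prop} \label{coin}
Part 1 of Theorem \ref{main} holds.
\end{prop}

\begin{proof}
Let $k_1<\dots<k_n$ be the exponents of $W$. A flat of dimension $d$ has exponents $k_1,\dots,k_d$. So $h_p$ has nonnegative face weights at good primes, and $H=M$ is a riffle shuffle.

Now take any riffle shuffle and a face $F$ of dimension $d<n$. Each of $k_2,\dots,k_d$ is a product of good primes, so the shuffle is nonnegative at these parameters. By Lemma \ref{vanish}, $v_F$ vanishes at $k_1,\dots,k_d$. Together with its value at $-1$, this determines $v_F$. For $d=n$, it is determined by (\ref{sum}) and $W$-invariance.
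\end{proof}

The remaining cases use Lemma \ref{angle}(4). Call a hyperplane of a flat $X$ a {\it mirror} if the reflection of $X$ in it is induced by an element of $\pm W$. Such reflections preserve $u$, as does $-1$. This gives the following rules for the wedges around a codimension two face of $X$ which lies on exactly $k$ hyperplanes of $X$.
\begin{itemize}
\item If all $k$ are mirrors, each wedge has mass $1/(2k)$.
\item If $k=2$ and one is a mirror, each wedge has mass $1/4$. Such a face contributes nothing to $b(G)$.
\item If $k=3$ and one is a mirror, the two wedges not bordering it have a common mass $\zeta$. The other four have mass $1/4-\zeta/2$.
\end{itemize}

\begin{prop} \label{typeD}
Parts 2 and 3 of Theorem \ref{main} hold.
\end{prop}

\begin{proof}
The good primes are the odd primes. Put $t=2s+1$.

{\it Existence.} We recall Mahajan's construction \cite{M}. Sending a face of $B_n$ to the face of $D_n$ containing it respects products and characteristic elements. A $d$-dimensional face of $D_n$ whose type contains $n-1$ and $n$ is the union of three faces of $B_n$, of dimensions $d,d,d-1$. Every other face of $D_n$ is a face of $B_n$. Since $2\binom sd+\binom s{d-1}=\binom sd+\binom{s+1}d$, the type $B$ family $\sum_F\binom s{\dim F}F$ maps to (\ref{Dn}). Clearly $d_{-1}=\tau$, and the weights are nonnegative for odd $t>0$. So $x^{-n}d_x$ is a riffle shuffle.

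{\it Reduction to three numbers.} Take any riffle shuffle. It is nonnegative at all odd positive integers. The exponents of a $d$-dimensional flat include $1,3,\dots,2d-3$. So if $\dim G=d\ge2$, Lemma \ref{vanish} shows that $v_G-\binom sd$ vanishes at $s=-1,0,\dots,d-2$. Hence there is a constant $\epsilon_G$ with
\[ v_G=\binom sd+\epsilon_G\binom{s+1}d,\qquad u(G)=\frac{1+\epsilon_G}{2^dd!}. \]
Lemma \ref{angle}(1) at $t=3$ says that $\epsilon_G$ is the sum of $\epsilon_F$ over the two-dimensional faces $F$ of $G$. For such faces $\epsilon_F=v_F(3)$.

The planes spanned by faces of the types $\{1,n-1\}$, $\{1,n\}$, $\{n-1,n\}$ have exponents $1,2$, and have two chambers of each of these types. All other two-dimensional flats have exponents $1,3$. By Lemma \ref{vanish} and (\ref{sum}), $\epsilon_F=0$ for the other types, while
\[ \epsilon_{1,n-1},\ \epsilon_{1,n},\ \epsilon_{n-1,n}\ge0,\qquad \epsilon_{1,n-1}+\epsilon_{1,n}+\epsilon_{n-1,n}=1 . \]
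These three numbers determine the shuffle, and $d_t$ corresponds to $(0,0,1)$.

{\it The case $n=4$.} We have shown that every riffle shuffle is one of the stated convex combinations. Conversely, let $a_t$ be a convex combination of the triality images of $d_t$. Only convolution needs proof. As $a_3$ commutes with $\tau$, Lemma \ref{diag} gives a multiplicative family $a'_t$ with $a'_3=a_3$. The two families agree at $\pm1$ and $3$, and also at $-3$ because $a_{-3}=a_3\tau$. So their weights agree in dimensions at most three. They agree in dimension four by (\ref{sum}).

{\it The case $n\ge5$.} Put $\epsilon=\epsilon_{1,n}$ and $\bar\epsilon=(\epsilon_{1,n-1}+\epsilon_{1,n})/2$. The flat $x_4=\dots=x_n$ has coordinates $x_1,\dots,x_4$ and hyperplanes $x_i=\pm x_j$ and $x_4=0$. Its chamber $G=\{x_1>x_2>x_3>x_4>0\}$ has type $\{1,2,3,n\}$, so $\epsilon_G=\epsilon$. By Lemma \ref{angle}(2),
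\[ q_G(t)=u(G)(t^4-1)+b(G)(t^2-1)+\tfrac1{16}. \]
Since $q_G(3)=\frac1{16}+\frac12+\frac\epsilon4$, we get $b(G)=(14+2\epsilon)/384$.

We now compute $b(G)$ from its wedges. Divide the mass of each chamber of the flat equally among the one or two $B_4$ chambers inside it. Then average over the sign change of $x_1$, which interchanges the labels $n-1$ and $n$. The resulting mass of a $B_4$ chamber is $(1+\bar\epsilon)/384$ if $|x_4|$ is the smallest of the $|x_i|$, is $(1-\bar\epsilon)/384$ if it is the largest, and is $1/384$ otherwise.

The averaging does not change the masses of the wedges $x_2>x_3>x_4$ and $x_3>x_4>0$. For the uniform measure on $B_4$ chambers, their conditional probabilities are $\frac18$ and $\frac14$ given that $|x_4|$ is smallest. They are $\frac14$ and $0$ given that it is largest. So their masses are $\frac16-\frac{\bar\epsilon}{32}$ and $\frac18+\frac{\bar\epsilon}{16}$. These are the wedges at the faces of types $\{1,n\}$ and $\{1,2\}$. By the mirror rules, the wedge $x_1>x_2>x_3$ at the face of type $\{3,n\}$ has mass $\frac16$, and the other three have mass $\frac14$. Lemma \ref{angle}(4) gives
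\[ \frac{14+2\epsilon}{384}=\frac{1+\epsilon}8\Big(\frac1{12}+\frac{\bar\epsilon}{32}\Big)+\frac18\Big(\frac18-\frac{\bar\epsilon}{16}\Big)+\frac1{96}, \]
that is, $4\epsilon+3\epsilon\bar\epsilon-3\bar\epsilon=0$. By symmetry the same equation holds with $\epsilon_{1,n-1}$ in place of $\epsilon$. Averaging the two gives $\bar\epsilon+3\bar\epsilon^2=0$. By nonnegativity, $\epsilon_{1,n-1}=\epsilon_{1,n}=0$.
\end{proof}

\section{Type $E_6$} \label{six}

No three-dimensional flat of $E_6$ has two good primes among its exponents, so the proof of Proposition \ref{four} does not apply. We use flats of dimensions four and five.

\begin{prop} \label{E6}
In type $E_6$ there is no multiplicative family for which $a_5$ and $a_7$ are both nonnegative in the group algebra.
\end{prop}

\begin{proof}
Suppose there is one. The diagram is the path $1,\dots,5$, with $6$ joined to $3$. The exponents of the flats of dimension at least two are as follows, listed by cotype.
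\[
\begin{array}{c|l||c|l||c|l}
\emptyset&1,4,5,7,8,11&A_1^3&1,4,5&A_2A_1^2&1,4\\
A_1&1,4,5,7,8&A_2A_1&1,4,5&A_3A_1&1,3\\
A_1^2&1,4,5,7&A_3&1,3,4&A_4&1,3\\
A_2&1,4,5,5&A_2^2&1,5&D_4&1,2
\end{array}
\]
For a face $F$ of type $T$ write $u_T=u(F)$, $\omega_T=v_F(5)$ and $\omega'_T=v_F(7)$. These are invariant under the symmetry $1\leftrightarrow5$, $2\leftrightarrow4$, so types need only be identified up to that symmetry.

By Lemma \ref{vanish}, $\omega$ vanishes in dimensions at least three except in cotype $A_3$, and $\omega'$ vanishes in cotypes $A_1$ and $A_1^2$. By (\ref{sum}), the weights $\omega_{126},\omega_{456},\omega_{156},\omega_{125},\omega_{145}$ of cotype $A_3$ have sum $1$. Put $\rho=\omega_{126}=\omega_{456}$. In dimension two, (\ref{sum}) allows us to write
\[
\begin{array}{lll}
\omega_{12}=\omega_{45}=\kappa,&\omega_{16}=\omega_{56}=2-\kappa,&\omega_{15}=2,\\
\omega_{14}=\omega_{25}=\nu,&\omega_{26}=\omega_{46}=2-\nu,&\omega_{36}=0,\\
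\omega_{13}=\omega_{35}=\alpha,&\omega_{23}=\omega_{34}=\beta,&\omega_{24}=\gamma .
\end{array}
\]
The last row has cotype $A_2A_1^2$, so Lemma \ref{vanish} and (\ref{sum}) give
\begin{equation} \label{simplex}
\alpha,\beta,\gamma\ge0,\qquad 2\alpha+2\beta+\gamma=2 .
\end{equation}

For a face $G$ of dimension $d$, let $\Sigma_j$ and $\Sigma'_j$ be the sums of $\omega$ and $\omega'$ over its $j$-dimensional faces. By Lemma \ref{angle}(2), $q_G$ equals $u(t^3-t)+t/8$ when $d=3$, and $t^{d-4}[u(t^4-1)+b(t^2-1)+2^{-d}]$ when $d=4,5$. Starting from (\ref{low}) and evaluating at $5$ and $7$, we obtain successively
\[
\begin{array}{lll}
d=2:&24u=2+\omega,&\omega'=1+2\omega,\\
d=3:&240u=2+\Sigma_2+2\omega,&5\omega'=-1+2\Sigma_2+14\omega,\\
d=4:&96(26u+b)=4+\Sigma_2+2\Sigma_3,&5760u=3+2\Sigma_2+2\Sigma_3+5\omega',\\
d=5:&960(26u+b)=4+\Sigma_2+2\Sigma_3,&80640u=1+2\Sigma_2+5\Sigma'_4.
\end{array}
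\]
In particular $u_{12}+u_{16}=u_{14}+u_{26}=\frac14$ and $u_{36}=\frac1{12}$. For $d=4$, the number $r(G)=u(G)+b(G)$ satisfies
\begin{equation} \label{r}
1152\,r(G)=33+2\Sigma_2+14\Sigma_3-25\omega' .
\end{equation}

We compare these formulas with Lemma \ref{angle}(4) in three flats. Their coordinates come from the usual descriptions of the roots of $E_6$ relative to $D_5$, $A_2^3$ and $A_5A_1$. Cotypes can be read off from the standard rule that crossing a wall of cotype $K\cup\{j\}$ replaces $K$ by its image under the opposition involution of $K\cup\{j\}$.

\medskip

{\it Step 1: cotype $A_1^2$.} The flat has coordinates $x_0,x_1,x_2,x_3$. Its hyperplanes are the mirrors of $B_3$ acting on $(x_1,x_2,x_3)$, and the eight hyperplanes $x_0=\ell_\sigma$, where $\ell_\sigma=\sum_{i=1}^3\sigma_ix_i$ and $\sigma\in\{\pm1\}^3$. On the region $x_1>x_2>x_3>0$ put
\[ y_1=x_1+x_2+x_3,\quad y_2=x_1+x_2-x_3,\quad y_3=x_1-x_2+x_3,\quad y_4=x_1-x_2-x_3 . \]
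The chambers fall into six orbits under $B_3$ and $-1$. In the table, $N_j$ counts the unordered pairs $\sigma,\sigma'$ which differ in $j$ places and for which $x_0$ lies between $\ell_\sigma$ and $\ell_{\sigma'}$.
\[
\begin{array}{c|c|c|c|c|c}
&&\text{cotype}&\text{type}&\text{orbit size}&N_1,N_2,N_3\\ \hline
G_1&x_0>y_1&46&1235&96&0,0,0\\
G_2&y_1>x_0>y_2&56&1234&96&3,3,1\\
G_3&y_2>x_0>y_3&35&1246&96&4,6,2\\
G_4&y_3>x_0>|y_4|&25&1346&96&5,7,3\\
G_5&|x_0|<y_4&24&1356&48&4,8,4\\
G_6&|x_0|<-y_4&15&2346&48&6,6,4
\end{array}
\]
Let $g_i=u(G_i)$. Let $\zeta_j$ be the mass of the wedge $\ell_\sigma>x_0>\ell_{\sigma'}$ when $\sigma,\sigma'$ differ in $j$ places. There are $24,24,8$ such ordered pairs for $j=1,2,3$. Double counting gives
\begin{align*}
\zeta_1&=12g_2+16g_3+20g_4+8g_5+12g_6,\\
\zeta_2&=12g_2+24g_3+28g_4+16g_5+12g_6,\\
\zeta_3&=12g_2+24g_3+36g_4+24g_5+24g_6.
\end{align*}
These wedges lie along faces of cotypes $A_4$, $A_3A_1$ and $A_2^2$ respectively. In the first two cases the face lies on three hyperplanes, one a mirror. In the third it lies on two, and the wedges have masses $\zeta_3$ and $\frac12-\zeta_3$. Lemma \ref{angle}(4) and the mirror rules give
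\begin{align*}
b(G_2)&=u_{12}(\tfrac14-\zeta_1)+\tfrac12u_{14}\zeta_2+\tfrac1{12}u_{34},\\
b(G_3)&=\tfrac12(u_{12}+u_{16})\zeta_1+u_{14}(\tfrac14-\zeta_2)+\tfrac12u_{46}\zeta_2,\\
b(G_4)&=u_{16}(\tfrac14-\zeta_1)+\tfrac12u_{14}\zeta_2+u_{46}(\tfrac14-\zeta_2)+\tfrac1{12}(\zeta_3-\tfrac14),\\
b(G_6)&=\tfrac1{12}u_{24}+u_{46}\zeta_2+\tfrac1{12}(\tfrac14-\zeta_3).
\end{align*}
Now $\zeta_2-\zeta_1-\zeta_3/3=-4(g_2+g_4+2g_6)$ and $\zeta_1-2\zeta_2+\zeta_3=-4(2g_3-3g_6)$. Hence
\begin{align*}
r(G_2)+r(G_4)+2r(G_6)&=\tfrac7{48}-\tfrac14u_{14}+\tfrac1{12}(u_{34}+2u_{24}),\\
2r(G_3)-3r(G_6)&=\tfrac12u_{14}-\tfrac14u_{24}-\tfrac1{16}.
\end{align*}
For $G_2,G_3,G_4,G_6$ the values of $\Sigma_2$ are
\[ 2+\kappa+\nu-\alpha,\qquad 6-\nu+\gamma,\qquad 4-\kappa+\alpha+\beta,\qquad 6-2\nu-2\alpha. \]
The values of $\Sigma_3$ are $0,\rho,0,0$, and $\omega'=0$. By (\ref{r}) and (\ref{simplex}), the two relations become $6\nu=2+6\alpha+7\gamma$ and $28\rho=16\nu-12\alpha-16\gamma-3$. Thus
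\begin{equation} \label{nurho}
\nu=\frac13+\alpha+\frac{7\gamma}6,\qquad\rho=\frac1{12}+\frac\alpha7+\frac{2\gamma}{21}.
\end{equation}

{\it Step 2: cotype $A_2$.} The flat has coordinates $x_1,x_2,x_3,y_1,y_2,y_3$ with $\sum x_i=\sum y_i=0$. Its hyperplanes are the mirrors $x_i=x_j$ and $y_i=y_j$, and the hyperplanes $x_i=y_j$. The measure $u$ is invariant under permutations of the $x_i$, permutations of the $y_i$, the interchange of $x$ and $y$, and $-1$. There are three orbits of chambers. Listing the coordinates in decreasing order, they are represented by the patterns $xyyyxx$, $xyyxyx$ and $xyyxxy$.

The first orbit has size $144$. It contains the chamber
\[ G=\{x_1>y_1>y_2>y_3>x_2>x_3\}, \]
of type $1236$. There are $18$ triples consisting of two coordinates of one kind and one of the other. On the three orbits, the single coordinate lies between the other two in $6$, $8$ and $8$ of these triples. So the mass $\theta$ of the wedge $y_1>x_1>y_2$ satisfies $36\theta=8-288u(G)$.

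The wedges of $G$ at $y_1=y_2=y_3$, at $y_2=y_3=x_2$ and at $y_3=x_2=x_3$ have masses $\frac16$, $\frac14-\frac\theta2$ and $\frac14-\frac\theta2$. The corresponding faces have types $36$, $16$ and $12$. The other wedges have mass $\frac14$. Hence $b(G)=\frac1{144}+\frac\theta8$, and so $r(G)=\frac5{144}$. Here $\Sigma_2=5-\nu-\gamma/2$ and $\Sigma_3=\rho$. Equations (\ref{r}) and (\ref{nurho}) give
\begin{equation} \label{seven}
25\,\omega'_{1236}=3-2\nu-\gamma+14\rho=\tfrac72-2\gamma .
\end{equation}
This flat has $\chi(X,7)=72$, and it has $72$ chambers of each of five types. So the five weights $\omega'$ of cotype $A_2$ have sum $1$.

\medskip

{\it Step 3: cotype $A_1$.} The flat has coordinates $x_1,\dots,x_6$ with sum zero. Its hyperplanes are the mirrors $x_i=x_j$ and the hyperplanes $[ijk]=0$, where $[ijk]=x_i+x_j+x_k$. The region $x_1>\dots>x_6$ contains six chambers $R_i$, of cotypes $\{i\}$. They are distinguished by which of the sums $[1jk]$ are negative. There are $90$ unordered pairs of triples with two common elements. Let $N$ count those whose sums have opposite signs.
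\[
\begin{array}{c|l|c||c|l|c}
&\text{negative}&N&&\text{negative}&N\\ \hline
R_1&\text{none}&30&R_4&[156],[146],[136]&36\\
R_2&[156]&36&R_5&[156],[146],[136],[126]&30\\
R_3&[156],[146]&38&R_6&[156],[146],[145]&36
\end{array}
\]
Let $\eta$ be the mass of the wedge $[146]>0>[156]$. Then $180\eta=720\sum_iN(R_i)u(R_i)$. Also $720\sum_iu(R_i)=1$ and $u(R_5)=u(R_1)$. Putting $Z_i=80640\,u(R_i)$ and $\Psi=6Z_1-Z_3$, we get
\[ \eta=\frac15-\frac{\Psi}{10080}. \]

Consider the wedge of $R_i$ at a face of cotype $K$ with $|K|=3$. If $K$ is $A_3$, its mass is $\eta$ when $i$ is the middle node and $\frac14-\frac\eta2$ when $i$ is an end node. If $K$ is $A_2A_1$ with $i$ isolated, its mass is $\frac16$. In all other cases its mass is $\frac14$. The five values of $u$ in cotype $A_3$ have sum $\frac18$, since that flat has eight chambers of each type. Put $U=240u_{126}=240u_{456}=6-\nu+2\rho$. Lemma \ref{angle}(4) gives
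\begin{align*}
240\,b(R_1)&=20(u_{236}+u_{245}+u_{256})+\tfrac12U\eta=1+\tfrac1{12}(\beta+\gamma)+\tfrac12U\eta,\\
240\,b(R_3)&=U\eta+(30-2U)(\tfrac14-\eta).
\end{align*}
The triple $(\Sigma_2,\Sigma_3,\Sigma'_4)$ equals $(8-\nu-\alpha,\ \rho,\ \omega'_{1236})$ for $R_1$, and $(10+\gamma,\ 1,\ 1-2\omega'_{1236})$ for $R_3$. The formulas for $d=5$ therefore give
\begin{align*}
240\,b(R_1)&=3-\tfrac14(\nu+\alpha)+\tfrac12\rho-\tfrac{13}{168}Z_1,\\
240\,b(R_3)&=4+\tfrac14\gamma-\tfrac{13}{168}Z_3,
\end{align*}
and, with (\ref{nurho}) and (\ref{seven}),
\[ Z_1=\frac{511}{30}-4\alpha-\frac{41\gamma}{15},\qquad Z_3=\frac{123+14\gamma}5, \]
\[ \Psi=\frac{388-120\alpha-96\gamma}5,\qquad U=\frac{35}6-\frac{5\alpha}7-\frac{41\gamma}{42}. \]
By (\ref{simplex}), both $\Psi$ and $U$ are positive.

Finally, equate the two expressions for $b(R_1)$, and likewise for $b(R_3)$. In each equation the only term which is not linear in $\alpha,\gamma$ is $U\Psi$. Solving for it gives, respectively,
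\[ U\Psi=532-720\alpha-472\gamma,\qquad U\Psi=732-480\alpha-632\gamma . \]
Four times the first equation minus three times the second is
\[ U\Psi=-68-1440\alpha+8\gamma. \]
The right side is negative by (\ref{simplex}), a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}.

\medskip

{\bf Remarks:}
\begin{enumerate}
\item Each nonexistence proof uses only two primes. By Lemma \ref{diag}, they give a statement about single measures. Let $p,p'$ be as in Section \ref{three}, or $5,7$ for $E_6$. Let $S,S'$ be probability measures in the descent algebra with the same eigenvalues $\phi_X$ as $H_{W,p}$ and $H_{W,p'}$. Then $SS'\ne S'S$ in types $F_4$, $H_4$, $E_7$ and $E_8$. The same holds in type $E_6$ if $S$ commutes with $w_0$.

\item Positivity at $-1$ follows from the other conditions whenever $w_0$ is central, again by Lemma \ref{diag}. In general it is needed for uniqueness. In type $A_2$, the element $1+x_{\{1\}}$ is characteristic of parameter $2$, and it generates a second family which is nonnegative at every prime. We have not determined whether $E_6$ has a family satisfying all of Definition 1 except positivity at $-1$.
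\end{enumerate}

\end{document}
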